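\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Small digits in multiple bases: a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Croot proved that, given $r$ pairwise multiplicatively independent bases which are large in terms of $r$, infinitely many integers have almost all of their digits small in all of these bases at once. We give a short proof, by a second moment argument modelled on Kaufman's proof of Marstrand's projection theorem. The new proof also needs a weaker hypothesis: for three bases, and digits less than half the base, the threshold for the bases falls from $10^{94}$ to $4096$.
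\end{abstract}
\maketitle

A well-known question of Graham (see \cite{EG}) asks whether $\binom{2n}{n}$ is coprime to $105$ infinitely often. Kummer's theorem says that the exponent of a prime $p$ in $\binom{2n}{n}$ counts the carries in the base $p$ addition $n+n$. The question is thus about integers whose digits lie in the lower half of the available range in each of the bases $3$, $5$, and $7$.

More generally, fix integers $g_1,\ldots,g_r\geq 2$ and real numbers $\kappa_1,\ldots,\kappa_r\in(0,1]$. We call a base $g_j$ digit \emph{small} if it is less than $\kappa_jg_j$, and \emph{large} otherwise. We call the bases \emph{independent} if $g_i^a\neq g_j^b$ for all $i\neq j$ and all integers $a,b\geq 1$, or equivalently if $\log g_i/\log g_j$ is irrational for $i\neq j$. Extending a heuristic of Pomerance \cite{Po}, Bloom and Croot \cite{BC} made the following prediction.

\begin{conjecture}\label{conj}
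If the bases are independent and $\sum_j\log_{g_j}(g_j/\lceil \kappa_jg_j\rceil)<1$, then infinitely many integers have no large digit in any of the bases.
\end{conjecture}

Their main theorem obtains this for larger bases, at the price of a small proportion of exceptional digits.

\begin{theorem}[Bloom and Croot {\cite[Theorem 1]{BC}}]\label{th-bc}
Let $r\geq 1$, and suppose that the bases are independent and satisfy
\begin{equation}\label{eq-bc}
\sum_{1\leq j\leq r}\log_{g_j}(320r^5/\kappa_j)<\frac{1}{2r}.
\end{equation}
Then, for every $\epsilon>0$, infinitely many integers $n$ have at most $\epsilon\log n$ large digits in each of the bases.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{th-bc}. It yields the following stronger statement with no extra work.

\begin{theorem}\label{th-main}
Let $r\geq 1$, and suppose that the bases are independent and satisfy
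\begin{equation}\label{eq-main}
(r-1)\sum_{1\leq j\leq r}\log_{g_j}\left(\frac{g_j}{\lceil \kappa_jg_j/2\rceil}\right)<1.
\end{equation}
Then, for every $\epsilon>0$ and all sufficiently large $N$, some integer $n\in[N,2N]$ has at most $\epsilon\log n$ large digits in each of the bases.
\end{theorem}

Since $g_j/\lceil\kappa_jg_j/2\rceil\leq 2/\kappa_j$, condition \eqref{eq-bc} implies \eqref{eq-main}, and so Theorem~\ref{th-main} contains Theorem~\ref{th-bc}. For binomial coefficients we obtain an explicit form of \cite[Corollary 1]{BC}.

\begin{corollary}\label{cor}
Let $r\geq 2$, let $p_1,\ldots,p_r>5^{r(r-1)}$ be distinct primes, and let $\epsilon>0$. For infinitely many $n$, the largest divisor of $\binom{2n}{n}$ composed of these primes is at most $n^\epsilon$.
\end{corollary}

Indeed, \eqref{eq-main} holds with $g_j=p_j$ and $\kappa_j=2/5$. A small digit $a$ then has $2a+1<p_j$, so only large digits can send out a carry in $n+n$. It remains to apply Theorem~\ref{th-main} with $\epsilon/\log(p_1\cdots p_r)$ in place of $\epsilon$.

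\subsection*{On constants}
Condition \eqref{eq-main} holds whenever $g_j>(2/\kappa_j)^{r(r-1)}$ for every $j$. For $r=3$ and $\kappa_j=1/2$ it is therefore enough that the bases exceed $4096$, where \cite{BC} gives the threshold $10^{94}$. As in \cite{BC}, we obtain no explicit bound for how large $N$ must be in terms of $\epsilon$.

\subsection*{Previous work}
Erd\H{o}s, Graham, Ruzsa, and Straus \cite{EGRS} settled the analogue of Graham's question for two odd primes, by correcting digits from the most significant downwards. Croot, Mousavi, and Schmidt \cite{CMS} treated any number of prime bases, allowing $\epsilon\log n$ large digits but requiring the bases to be large in terms of $\epsilon$. Bloom and Croot removed that requirement.

We take three ideas from \cite{CMS,BC}: correcting one block of digits at a time, aiming for a sumset of numbers with still smaller digits, and using exponential curves to cope with possible rational relations among the $1/\log g_j$. The difference lies in the proof that most blocks can be corrected. In \cite{BC} this rests on a Fourier argument with a $32r^5$-fold sumset and a specially built bump function, a count of large Fourier coefficients by their digit patterns, and a chain of lemmas on power sums modulo $1$. Here one variance calculation, supported by two short estimates, takes the place of all of these.

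That calculation follows Kaufman's proof \cite{Ka} of Marstrand's projection theorem \cite{Ma}; see \cite{FO} for the same method with directions confined to a curve. Applying a projection theorem at most scales along an irrational rotation is an idea used by Peres and Shmerkin \cite{PS} for sums of Cantor sets. Yu \cite{Yu} related Graham's question to lines meeting products of Cantor sets. None of the results of these papers is needed below.

\section*{Structure of the paper}
Section~\ref{sec-sketch} outlines the argument. Section~\ref{sec-tech} states Proposition~\ref{prop}, which says that most blocks can be corrected, and derives Theorem~\ref{th-main} from it. Section~\ref{sec-fourier} proves the proposition using two estimates, which are established in Sections~\ref{sec-sep} and~\ref{sec-energy}. Section~\ref{sec-rem} compares \eqref{eq-main} with Conjecture~\ref{conj}.

\section*{Notation and conventions}
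We write $\{x\}$ for the fractional part of $x$, identify $\T=\R/\Z$ with $[0,1)$, and denote Lebesgue measure by $\mu$. The digits of a point of $\T$ are those after the radix point, using the terminating expansion when there is a choice. For a vector we put $\abs{\vec{k}}=\max_j\abs{k_j}$. With $e(x)=e^{2\pi ix}$, the Fourier coefficients of a function on $\T^r$ are $\widehat{f}(\vec{k})=\int f(\vec{x})e(-\vec{k}\cdot\vec{x})\td\vec{x}$.

When $r=1$, Theorem~\ref{th-main} is trivial: if $q$ is the largest power of $g_1$ not exceeding $N$, then $\lceil N/q\rceil q$ has just one non-zero digit. From now on we assume that $r\geq2$, that the bases are independent, and that \eqref{eq-main} holds. Put
\[t_j=\lceil\kappa_jg_j/2\rceil,\qquad \gamma_j=\log_{g_j}(g_j/t_j),\qquad \gamma=\gamma_1+\cdots+\gamma_r,\]
and use \eqref{eq-main} to fix $\alpha$ with $\gamma<\alpha<1/(r-1)$. Unless indicated otherwise, implied constants depend only on $\alpha$, the $g_j$, and the $\kappa_j$.

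The argument has one free parameter, an integer $R\geq2$. Let $A_j\subseteq\T$ be the set of points whose first $R$ digits in base $g_j$ are all less than $t_j$, and put
\[A=A_1\times\cdots\times A_r,\qquad f=1_A/\mu(A).\]

\section{Sketch of the proof}\label{sec-sketch}

Take $L$ of size about $2^R$, and group the digits of a number $x$ into blocks according to which interval $[L^{m-1},L^m)$ contains their place value. Up to its ends, the $m$th block in base $g_j$ is read off from the leading digits of $\{x/q_j\}$, where $q_j$ is the largest power of $g_j$ not exceeding $L^m$. If we replace $x$ by $x+sL^m$, the point $(x/q_1,\ldots,x/q_r)\in\T^r$ moves along a line, in a direction $\vec{\theta}$ that depends only on $m$.

We want this line to reach $A+A$, where the digits are essentially all small, by time $s=2R$. Such a shift spoils only $O(\log R)$ of the $\asymp R$ digits in the block above, so we can then correct the blocks one after another, from the top down.

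The starting point of the line is not under our control. However, if \emph{more than half} of all starting points reach $A$ by time $R$, then \emph{every} starting point reaches $A+A$ by time $2R$. A statement about half of the starting points needs only a second moment. We compute the relevant variance by Parseval's identity, and find that its average over $m$ is $O(R^{-\alpha})$.

\section{The main proposition}\label{sec-tech}

Given a real number $L\geq 2$ and an integer $m\geq1$, let $q_j(m)$ be the largest power of $g_j$ not exceeding $L^m$. We call $m$ \emph{good} if for every $x\in\R$ there is a real number $s\in[0,2R]$ such that
\[\frac{x+sL^m}{q_j(m)}\in A_j+A_j\pmod 1\qquad\text{for all }1\leq j\leq r.\]

\begin{proposition}\label{prop}
For each $R\geq2$ there is a real number $L\in[2^{R-1},2^R]$ such that, if $M$ is sufficiently large in terms of $R$, all but $O(R^{-\alpha}M)$ of the integers $1\leq m\leq M$ are good.
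\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $R$ be large, take $L$ from Proposition~\ref{prop}, and let $N$ be large in terms of $R$. Let $M$ be the largest integer with $4RL^M\leq N$. Starting from $x_{M+1}=N$, define
\[x_m=x_{m+1}+s_mL^m\qquad(m=M,\ldots,1),\]
where $s_m\in[0,2R]$ is the shift provided for $x=x_{m+1}$ if $m$ is good, and $s_m=0$ otherwise. Put $n=\lceil x_1\rceil$. Summing a geometric series gives
\begin{equation}\label{eq-tail}
0\leq n-x_m\leq 4RL^{m-1}\qquad(1\leq m\leq M+1),
\end{equation}
and in particular $n\in[N,2N]$.

Fix $j$, write $g=g_j$, and let $D=\lfloor\log_g(L/(4gR))\rfloor$. Then $2\leq D\leq R$ and $D=\log_gL-O(\log R)$. Let $m\leq M$ be good and put $q=q_j(m)$. Since $q>L^m/g$, it follows from \eqref{eq-tail} that
\[n/q\equiv a+a'+y\pmod 1\qquad\text{with }a,a'\in A_j\text{ and }0\leq y<g^{-D}.\]
Truncate $a$ and $a'$ after $D$ digits, and let $b$ be the sum of the truncations. As $2(t_j-1)<\kappa_jg\leq g$, this addition has no carries and every digit of $b$ is small. Now $n/q$ is congruent to a point of $[b,b+3g^{-D})$, so the first $D$ digits of $\{n/q\}$ arise from those of $b$ by adding $g^{-D}$ modulo $1$ at most twice. Each such addition turns a (possibly empty) run of digits into zeros, which are small, and changes at most one other digit. Hence at least $D-2$ of the first $D$ digits of $\{n/q\}$ are small.

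These $D$ digits are the digits of $n$ with place values $q/g,\ldots,q/g^D$. All of these place values lie in $(L^{m-1},L^m)$, so different $m$ give different digits. In total $n$ has $M\log_gL+O(R)$ digits in base $g$, and so the number of large ones is at most
\[M\log_gL+O(R)-(D-2)\bigl(M-O(R^{-\alpha}M)\bigr)\ll M\log R+MR^{1-\alpha}+R.\]
Since $\log n\gg MR$, this is at most $\epsilon\log n$ if first $R$ and then $N$ is taken large enough.
\end{proof}

\section{A second moment argument}\label{sec-fourier}

For $\vec{\theta}\in\R^r$ define
\[V(\vec{\theta})=\sum_{\vec{k}\in\Z^r\setminus\{0\}}\abs{\widehat{f}(\vec{k})}^2\min\bigl(1,\abs{R\,\vec{k}\cdot\vec{\theta}}^{-2}\bigr).\]
The series converges uniformly because $f\in L^2(\T^r)$, so $V$ is bounded and continuous.

\begin{lemma}\label{lem-cover}
If $V(\vec{\theta})<1$, then for every $\vec{\beta}\in\T^r$ there is some $s\in[0,2R]$ with $\vec{\beta}+s\vec{\theta}\in A+A$.
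\end{lemma}
\begin{proof}
Let $F(\vec{x})=\frac1R\int_0^Rf(\vec{x}+s\vec{\theta})\td s$. Then $\int F=1$ and
\[\abs{\widehat{F}(\vec{k})}=\abs{\widehat{f}(\vec{k})}\cdot\left\lvert\frac1R\int_0^Re(s\,\vec{k}\cdot\vec{\theta})\td s\right\rvert\leq\abs{\widehat{f}(\vec{k})}\min\bigl(1,\abs{R\,\vec{k}\cdot\vec{\theta}}^{-1}\bigr).\]
By Parseval's identity $\int F^2\leq1+V(\vec{\theta})<2$. By the Cauchy--Schwarz inequality, the set $S$ on which $F>0$ therefore has measure greater than $1/2$. It follows that $S$ meets $\vec{\beta}-S$, so that $\vec{\beta}=\vec{x}_1+\vec{x}_2$ with $\vec{x}_1,\vec{x}_2\in S$. By the definition of $S$ there are $s_1,s_2\in[0,R]$ with $\vec{x}_i+s_i\vec{\theta}\in A$, and we take $s=s_1+s_2$.
\end{proof}

We next describe the directions that occur. Let $\vec{\omega}=(1/\log g_1,\ldots,1/\log g_r)$, and let $G$ be the closure in $\T^r$ of the line $\R\vec{\omega}$. This is a compact connected subgroup, and integrals over $G$ are taken with respect to its Haar probability measure. For $\vec{u}\in\T^r$ put
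\[\vec{\theta}(\vec{u})=\bigl(g_1^{\{u_1\}},\ldots,g_r^{\{u_r\}}\bigr).\]
We need the following two estimates, which are Lemmas~\ref{lem-sep} and~\ref{lem-energy} below:
\begin{align}
\int_G\abs{\vec{k}\cdot\vec{\theta}(\vec{u})}^{-\alpha}\td\vec{u}&\ll\abs{\vec{k}}^{-\alpha}\qquad(\vec{k}\neq0),\label{eq-sep}\\
\sum_{\vec{k}\neq0}\abs{\widehat{f}(\vec{k})}^2\abs{\vec{k}}^{-\alpha}&\ll1.\label{eq-energy}
\end{align}
The implied constants do not depend on $R$.

\begin{proof}[Proof of Proposition~\ref{prop}]
Since $\min(1,x^{-2})\leq\abs{x}^{-\alpha}$, the estimates \eqref{eq-sep} and \eqref{eq-energy} give
\begin{equation}\label{eq-mean}
\int_GV(\vec{\theta}(\vec{u}))\td\vec{u}\ll R^{-\alpha}\sum_{\vec{k}\neq0}\abs{\widehat{f}(\vec{k})}^2\abs{\vec{k}}^{-\alpha}\ll R^{-\alpha}.
\end{equation}

Choose $L\in[2^{R-1},2^R]$ so that $(\vec{k}\cdot\vec{\omega})\log L\notin\Z$ for all $\vec{k}\in\Z^r$ with $\vec{k}\cdot\vec{\omega}\neq0$. This excludes only countably many values of $L$. Put $\vec{u}_m=(m\log L)\vec{\omega}\in G$. We have
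\begin{equation}\label{eq-weyl}
\lim_{M\to\infty}\frac1M\sum_{1\leq m\leq M}\Phi(\vec{u}_m)=\int_G\Phi(\vec{u})\td\vec{u}
\end{equation}
for every character $\Phi(\vec{u})=e(\vec{k}\cdot\vec{u})$, since both sides are $1$ if $\vec{k}\cdot\vec{\omega}=0$ and both are $0$ otherwise. By Weyl's criterion (see \cite[Chapters 3 and 4]{KN}), \eqref{eq-weyl} then holds for every bounded measurable $\Phi$ on $G$ whose discontinuities form a null set. This includes $\Phi(\vec{u})=V(\vec{\theta}(\vec{u}))$, which is continuous away from the sets $\{u_j=0\}$. These sets are null because $G$ maps onto each coordinate circle.

Finally, the $j$th coordinate of $\vec{\theta}(\vec{u}_m)$ is exactly $L^m/q_j(m)$. Applying Lemma~\ref{lem-cover} with $\beta_j=x/q_j(m)$, we see that $m$ is good whenever $V(\vec{\theta}(\vec{u}_m))<1$. The number of $m\leq M$ that are not good is thus at most $\sum_{m\leq M}V(\vec{\theta}(\vec{u}_m))$. By \eqref{eq-mean} and \eqref{eq-weyl} this is $O(R^{-\alpha}M)$ for large $M$.
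\end{proof}

\section{Separation}\label{sec-sep}

The proof of \eqref{eq-sep} uses a standard sublevel set estimate. It is a simple case of the Tur\'an--Nazarov inequality \cite{Na}, and a discrete relative appears as \cite[Lemmas 1 and 2]{BC}. We include the proof.

\begin{lemma}\label{lem-sub}
Let $d\geq2$, let $\lambda_1,\ldots,\lambda_d$ be distinct real numbers, and let $\phi(\tau)=\sum_jc_je^{\lambda_j\tau}$ with $\vec{c}\in\R^d\setminus\{0\}$. For every $\eta>0$,
\[\mu\bigl(\{\tau\in[0,1]:\abs{\phi(\tau)}\leq\eta\abs{\vec{c}}\}\bigr)\ll_{\lambda_1,\ldots,\lambda_d}\eta^{1/(d-1)}.\]
\end{lemma}
\begin{proof}
After scaling and relabelling we have $\abs{c_1}=\abs{\vec{c}}=1$. Multiplying $\phi$ by $e^{-\lambda_d\tau}\asymp1$, we may also suppose that $\lambda_d=0$. Then $\phi'$ is a sum of $d-1$ exponentials, and its first coefficient has size $\abs{\lambda_1}\gg1$. If $d=2$ then $\abs{\phi'}\gg1$ on $[0,1]$, which gives the result.

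Let $d\geq3$ and $\delta>0$. By induction, the subset of $[0,1]$ on which $\abs{\phi'}\leq\delta$ has measure $O(\delta^{1/(d-2)})$. A non-zero sum of $d-1$ real exponentials has at most $d-2$ zeros, by Rolle's theorem, so $[0,1]$ splits into at most $d-1$ intervals on which $\phi$ is monotone. In each of them, the set on which $\abs{\phi}\leq\eta$ and $\abs{\phi'}>\delta$ has measure at most $2\eta/\delta$. The total measure is thus $O(\delta^{1/(d-2)}+\eta/\delta)$, and we take $\delta=\eta^{(d-2)/(d-1)}$.
\end{proof}

Take $d=r$. Since $\alpha<1/(r-1)$, summing over the dyadic values $\eta=1,\frac12,\frac14,\ldots$ gives
\begin{equation}\label{eq-moment}
\int_0^1\abs{\phi(\tau)}^{-\alpha}\td\tau\ll_{\alpha,\lambda_1,\ldots,\lambda_r}\abs{\vec{c}}^{-\alpha}.
\end{equation}
The next lemma is the only place where the independence of the bases is used.

\begin{lemma}\label{lem-sep}
For every non-zero $\vec{k}\in\Z^r$ we have $\int_G\abs{\vec{k}\cdot\vec{\theta}(\vec{u})}^{-\alpha}\td\vec{u}\ll\abs{\vec{k}}^{-\alpha}$.
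\end{lemma}
\begin{proof}
Like every closed connected subgroup of $\T^r$, the group $G$ is the image of a linear subspace $W\subseteq\R^r$. If $i\neq j$ then $\omega_i/\omega_j$ is irrational, so the line $\R(\omega_i,\omega_j)$ is dense in $\T^2$. Hence the projection to the coordinates $i,j$ maps $G$ onto $\T^2$. A single line does not cover $\T^2$, so this projection maps $W$ onto $\R^2$. In particular $W$ lies in none of the finitely many hyperplanes $w_i\log g_i=w_j\log g_j$. We may therefore fix $\vec{w}\in W$, depending only on the bases, such that $\abs{\vec{w}}\leq1$ and the numbers $\lambda_j=w_j\log g_j$ are distinct.

Fix $\vec{u}\in G$. For each $\tau\in[0,1]$ there is some $\vec{v}\in\{-1,0,1\}^r$ such that $\{u_j+\tau w_j\}=\{u_j\}+\tau w_j+v_j$ for all $j$, and then
\[\vec{k}\cdot\vec{\theta}(\vec{u}+\tau\vec{w})=\sum_{1\leq j\leq r}k_jg_j^{\{u_j\}+v_j}e^{\lambda_j\tau}.\]
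For each of the $3^r$ values of $\vec{v}$, the right-hand side is an exponential sum in $\tau$ whose coefficient vector has size $\asymp\abs{\vec{k}}$. Applying \eqref{eq-moment} to each of them and adding, we get
\[\int_0^1\abs{\vec{k}\cdot\vec{\theta}(\vec{u}+\tau\vec{w})}^{-\alpha}\td\tau\ll\abs{\vec{k}}^{-\alpha},\]
uniformly in $\vec{u}$. Now integrate over $\vec{u}\in G$, exchange the integrals, and use the invariance of Haar measure under translation by $\tau\vec{w}\in G$.
\end{proof}

\section{The energy of a set with small digits}\label{sec-energy}

It remains to prove \eqref{eq-energy}. As Bloom and Croot point out \cite[Section 5]{BC}, applying Parseval's identity to the whole set says too little about the low frequencies, and this is the reason for their large spectrum estimate. We instead apply Parseval's identity to each truncation of the digit expansion. This is a form of the familiar fact that the natural measure on a Cantor set has finite energy for exponents below its dimension.

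\begin{lemma}\label{lem-energy}
Uniformly in $R$, we have $\sum_{\vec{k}\neq0}\abs{\widehat{f}(\vec{k})}^2\abs{\vec{k}}^{-\alpha}\ll1$.
\end{lemma}
\begin{proof}
Fix $j$, write $g=g_j$ and $f_j=1_{A_j}/\mu(A_j)$, and let $X$ be a uniformly random point of $A_j$. The base $g$ digits of $X$ are independent, and each takes any given value with probability at most $1/t_j$. Let $Y$ be the truncation of $X$ after $h$ digits, where $h\geq1$ is arbitrary. Since $Y$ and $X-Y$ are independent,
\[\abs{\widehat{f_j}(k)}=\abs{\E\,e(-kX)}\leq\abs{\E\,e(-kY)}.\]
The variable $g^hY$ is an integer in $[0,g^h)$, and takes each value with probability at most $t_j^{-h}$. Parseval's identity on $\Z/g^h\Z$ therefore gives
\[\sum_{0\leq k<g^h}\abs{\widehat{f_j}(k)}^2\leq g^h\sum_y\mathbb{P}(Y=y)^2\leq(g/t_j)^h=g^{h\gamma_j}.\]
As $\abs{\widehat{f_j}}$ is even, it follows that $\sum_{\abs{k}\leq K}\abs{\widehat{f_j}(k)}^2\ll K^{\gamma_j}$ for all $K\geq1$. Multiplying over $j$ gives $\sum_{\abs{\vec{k}}\leq K}\abs{\widehat{f}(\vec{k})}^2\ll K^\gamma$. The range $2^i\leq\abs{\vec{k}}<2^{i+1}$ thus contributes $O(2^{i(\gamma-\alpha)})$ to the sum in the statement, and these bounds are summable because $\gamma<\alpha$.
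\end{proof}

The proof of Theorem~\ref{th-main}, and with it that of Theorem~\ref{th-bc}, is now complete.

\section{Further remarks}\label{sec-rem}

Condition \eqref{eq-main} differs from the condition in Conjecture~\ref{conj} in two ways. The halving of $\kappa_j$ is the cost of passing from $A$ to $A+A$ in Lemma~\ref{lem-cover}. The factor $r-1$ comes from Lemma~\ref{lem-sub}. If the numbers $1/\log g_j$ are linearly independent over $\Q$, as Schanuel's conjecture predicts for pairwise coprime bases, then $G=\T^r$. In that case \eqref{eq-sep} holds for every $0<\alpha<1$, as one sees by integrating first in a coordinate for which $\abs{k_j}$ is largest, and the factor $r-1$ can be deleted from \eqref{eq-main}.

The method does not remove the exceptional digits, since it gives up a few at every block boundary. In particular it does not answer Graham's question.

\end{document}
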